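\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\mwl}{MWL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divi}{div}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{A Lehmer map on a quartic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J50, 14E07, 37F80, 11R06}
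\keywords{K3 surface, Cremona transformation, entropy, Lehmer's number}

\begin{document}

\begin{abstract}
S. Brandhorst and N.D. Elkies computed equations for a K3 surface and an automorphism whose entropy is the logarithm of Lehmer's number. We give a short proof of their theorem. The surface becomes a quartic over $\QQ(\zeta_7)$, the automorphism is induced by a quadratic Cremona transformation, and Lehmer's polynomial is read off from two plane sections. Every step can be checked by hand. The construction works in all characteristics other than $7$.
\end{abstract}
\maketitle

\section{Introduction}
Let $g$ be an automorphism of a smooth projective surface. Its dynamical degree $\lambda(g)$ is the spectral radius of $g^*$ on the N\'eron--Severi group. Over $\CC$ the topological entropy is $h(g)=\log\lambda(g)$, by the theorems of Gromov and Yomdin \cite{gromov,yomdin}. C.T. McMullen \cite{mcmullen:rational} proved that a complex dynamical degree greater than $1$ is at least Lehmer's number $\lambda_{10}=1.17628\dots$, the largest real root of the irreducible polynomial
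\[S_{10}(x)=x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1.\]
In \cite{mcmullen:minimum} he showed, by gluing lattices and applying the Torelli theorem, that some projective K3 surface attains this bound.

Brandhorst and Elkies \cite{be} made this example explicit. They found the surface $S_1$ of the theorem below, and gave equations for a second model of $S_1$ and for an automorphism of entropy $\log\lambda_{10}$ on it. These equations have coefficients in a quadratic extension of $\QQ(\zeta_7)$. They result from a machine computation that passes through seven changes of elliptic fibration, and the automorphism is recorded in an ancillary file. We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $\zeta\in\CC$ be a primitive seventh root of unity and put $u=1-x-z$. Let $X$ be the minimal resolution of the quartic $Q\subset\PP^3$ with affine equation
\begin{equation}\label{eq:Q}
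yu(x-\zeta^{-2})(z-\zeta^{2})=\bigl(x(\zeta-y)+\zeta^{3}u\bigr)\bigl(z(\zeta^{-1}-y)+\zeta^{-3}u\bigr).
\end{equation}
\begin{enumerate}
\item[(a)] The surface $X$ is a K3 surface, and
\begin{equation}\label{eq:l}
l(x,y,z)=\zeta^{-1}\left(y,\;z,\;\frac{\zeta^5u+\zeta-y}{1-\zeta^2x}\right)
\end{equation}
defines an automorphism of $X$ with $h(l)=\log\lambda_{10}$.
\item[(b)] Let $w$ be any root of $w^6-2w^5+2w^4-3w^3+2w^2-2w+1$, and choose $\zeta$ so that $w+w^{-1}=1+\zeta^3+\zeta^{-3}$. Then $X$ is isomorphic to the minimal model $S_1$ of $y^2=x^3+ax+bt^7+c$, where
\begin{align*}
48a&=-86471w^5-19851w^4-116626w^3+67043w^2-125502w+106947,\\
b&=7(-w^5+w^4+2w^3-3w^2+3w-1),\\
864c&=141655682w^5-65661512w^4+230672148w^3\\
&\qquad-136877559w^2+149096157w-96818792.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:field}
The sextic equals $w^3m(w+w^{-1}-1)$, where $m(x)=x^3+x^2-2x-1$ is the minimal polynomial of $\zeta+\zeta^{-1}$. So $\zeta$ can be chosen as in (b). Exactly one conjugate of $w+w^{-1}$ lies outside $[-2,2]$, hence $w$ has both real and non-real conjugates. Therefore the sextic is irreducible and $\QQ(\zeta,w)$ has degree $2$ over $\QQ(\zeta)$. This is the field of coefficients in \cite{be}. Equations \eqref{eq:Q} and \eqref{eq:l} need only $\QQ(\zeta)$.
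\end{remark}

The proof of (a) makes no use of characteristic zero. The following consequence is part of \cite[Cor.~1.4]{be} for $p\neq2,3,7$; these three primes are listed as apparently open in \cite[Rem.~1.5]{mm}.

\begin{corollary}
For every prime $p\neq7$, Lehmer's number is the dynamical degree of an automorphism of a K3 surface over $\overline{\FF}_p$.
\end{corollary}
\begin{proof}
Take $k=\overline{\FF}_p$ in Propositions \ref{prop:K3} and \ref{prop:entropy}.
\end{proof}

Let us outline the argument. The map $l$ is the shift of a three-step recurrence, and the invariance of $Q$ is a short manipulation of that recurrence. The invariance in turn controls the singularities of $Q$ (Section \ref{sect:quartic}). The plane $u=0$ and the plane at infinity each cut $Q$ in four lines. Apart from one periodic curve, all components of the divisor of $u$ on $X$ lie in a single orbit, and their multiplicities along the orbit are the coefficients of $S_{10}$. This proves (a) (Section \ref{sect:entropy}).

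For (b) we attach an ideal of $\ZZ[\zeta]$ to each of the two surfaces and show that the ideals agree (Section \ref{sect:identify}). Thus the isomorphism is supplied by the Torelli theorem, and we do not write it in coordinates. The only laborious step is one polynomial identity involving $a$, $b$ and $c$, for which we print the intermediate results.

Several ideas come from earlier work. After a scaling of coordinates, $l$ belongs to the family of linear fractional recurrences studied by Bedford and Kim \cite{bk}, who found in it an invariant K3 surface with dynamical degree $1.28064\dots$. Obtaining a dynamical degree from the pattern of zeros and poles of one function is the method of Halburd \cite{halburd}, as shortened in \cite{rgwm}. We found \eqref{eq:Q} and \eqref{eq:l} by following $(-2)$-curves under the matrix of the automorphism printed in \cite[Sect.~6]{be}, but that matrix plays no part in the proof. The section of $S_1$ in Lemma \ref{lem:section} and the plan of recognizing the surface by an ideal are also taken from \cite{be}. We prove everything that we use about them.

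\section{The quartic and its Cremona transformation}\label{sect:quartic}
In this section we show that $X$ is a K3 surface on which $l$ acts. Write $\theta_j=\zeta^j+\zeta^{-j}$.

\begin{assumption}
In Sections \ref{sect:quartic} and \ref{sect:entropy} the ground field $k$ is algebraically closed of characteristic different from $7$, and $\zeta\in k$ is a primitive seventh root of unity with $\theta_2\neq-5$.
\end{assumption}

Since $m(-5)=-7\cdot13$, the last condition matters only in characteristic $13$, where it excludes two of the six choices of $\zeta$. Since $m(0)=-1$ and $m(-1)=1$, neither $\theta_j$ nor $1+\theta_j$ vanishes for $j=1,2,3$.

\subsection{The recurrence}
The last coordinate of $l$ is a nonconstant linear fractional function of $x$, so $l$ is a birational map of $\PP^3$. For $n\in\ZZ$ put $x_n=\zeta^n(l^n)^*y$ and $u_n=\zeta^n(l^n)^*u$. Then $(x_{-1},x_0,x_1)=(x,y,z)$, and
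\begin{equation}\label{eq:rec}
u_n=\zeta^n-x_{n-1}-x_{n+1},\qquad x_{n-1}x_{n+2}+\zeta^{n+3}u_n+\zeta^{n-2}u_{n+1}=0.
\end{equation}
Indeed, for $n=0$ these are the definitions of $u$ and $l$, and the other cases follow by pulling back.

Let $F$ be the left side of \eqref{eq:Q} minus the right side. The substitution $(x_n,\zeta)\mapsto(x_{-n},\zeta^{-1})$ preserves $F$ and the system \eqref{eq:rec}. It exchanges $x$ with $z$ and $l$ with $l^{-1}$. This is what we mean below by \emph{symmetry}.

\begin{lemma}\label{lem:invariance}
Put $\Phi_n=x_nu_n-u_{n-1}u_{n+1}$. Then
\[F=(x-\zeta^{-2})(z-\zeta^2)\Phi_0\qquad\text{and}\qquad l^*F=\zeta^{-4}\,\frac{x_2-\zeta^3}{x-\zeta^{-2}}\,F.\]
The form $\Omega=dx\wedge dy\wedge dz/F$ satisfies $l^*\Omega=-\zeta\,\Omega$.
\end{lemma}
\begin{proof}
Use the first relation in \eqref{eq:rec} to eliminate $x_{n+2}$, respectively $x_{n-1}$, from the second. After a shift of index in the latter case this gives
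\begin{align}
(x_{n-1}-\zeta^{n-2})u_{n+1}&=x_{n-1}(\zeta^{n+1}-x_n)+\zeta^{n+3}u_n,\label{eq:A}\\
(x_{n+1}-\zeta^{n+2})u_{n-1}&=x_{n+1}(\zeta^{n-1}-x_n)+\zeta^{n-3}u_n.\label{eq:B}
\end{align}
The case $n=0$ is the formula for $F$. By \eqref{eq:B} with $n=0$ and \eqref{eq:A} with $n=1$,
\begin{align*}
(x_1-\zeta^2)\Phi_0&=x_0x_1(u_0+u_1)-\zeta^2x_0u_0-\zeta^{-1}x_1u_1-\zeta^{-3}u_0u_1,\\
(x_0-\zeta^{-1})\Phi_1&=x_0x_1(u_0+u_1)-\zeta^2x_0u_0-\zeta^{-1}x_1u_1-\zeta^{4}u_0u_1.
\end{align*}
These agree because $\zeta^7=1$. As $l^*F=\zeta^{-4}(x_0-\zeta^{-1})(x_2-\zeta^3)\Phi_1$, the formula for $l^*F$ follows. Finally, the Jacobian determinant of $l$ is
\[\zeta^{-3}\,\frac{\partial x_2}{\partial x}=-\zeta^{-3}\,\frac{x_2-\zeta^3}{x-\zeta^{-2}}.\qedhere\]
\end{proof}

\subsection{The singularities}
We use the following standard fact. If a plane $\gamma=0$ cuts a surface in a curve with an ordinary node, then the surface is given there by $\alpha\beta=\phi(\gamma)$ in suitable formal coordinates $\alpha,\beta,\gamma$. If $\phi$ has finite order $n+1\geq2$, the point is of type $A_n$, and $\gamma$ vanishes simply along each exceptional curve of its minimal resolution.

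Take homogeneous coordinates $(x:y:z:t)$, so that $u=t-x-z$. Then
\[F|_{t=0}=-xyz(x+y+z),\qquad F|_{u=0}=-xz(y-\zeta t)(y-\zeta^{-1}t).\]
Each of these two sections consists of four lines in general position.

\begin{lemma}\label{lem:planes}
The singular points of $Q$ in the planes $t=0$ and $u=0$ are
\[p_x=(1:0:0:0),\qquad p_z=(0:0:1:0),\qquad p_u=(1:0:-1:0),\]
of type $A_1$, and $p_y=(0:1:0:0)$, of type $A_2$.
\end{lemma}
\begin{proof}
Only a point where two of the four lines of a section meet can be singular. The quadratic parts of $F$ at $p_x$ and $p_u$ are
\[-y(z-\zeta^2t+\zeta^{-3}t)+(\zeta^{-2}-1)t^2\qquad\text{and}\qquad-y(u-y+\theta_1t)+t^2.\]
At $p_y$ the quadratic part is $-xz$ and the coefficient of $t^3$ is $1$. Further,
\begin{gather*}
F_t(0,1,-1,0)=\zeta^{-2}-\zeta^3,\qquad F_z(0,\zeta^{-1},1,1)=\zeta^{-3}-\zeta^{-1},\\
F_z(0,\zeta,1,1)=(\zeta^{-1}-\zeta)(1+\zeta^3)
\end{gather*}
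are nonzero. The remaining points follow by symmetry.
\end{proof}

A curve of singular points would meet the plane $t=0$. So $Q$ has isolated singularities, and is therefore normal and irreducible. By Lemma \ref{lem:invariance}, $l$ restricts to a birational map of $Q$, all $\Phi_n$ vanish on $Q$, and the residue $\omega$ of $\Omega$ satisfies
\begin{equation}\label{eq:omega}
l^*\omega=-\zeta\,\omega.
\end{equation}
Only one more point has to be examined. Put $\tau=-\theta_2$, so that $\tau(1+\theta_1)=1$.

\begin{lemma}\label{lem:fixed}
The affine point $o=(\zeta^{-1}\tau,\tau,\zeta\tau)$ is fixed by $l$. It is a singular point of $Q$ of type $A_n$ for some $n\geq 1$.
\end{lemma}
\begin{proof}
At $o$ we have $1-\zeta^2x=\zeta^3(1+\theta_3)\neq0$. The values $x_n=u_n=\zeta^n\tau$ satisfy \eqref{eq:rec} and $\Phi_0=0$. So $l$ is regular at $o$, and $l(o)=o\in Q$. The two factors on the right of \eqref{eq:Q} take the values $\tau(\tau-\zeta^{\mp1})$, and $(x-\zeta^{-2})(z-\zeta^2)$ takes the value $\tau^2+\tau$. Hence
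\begin{align*}
F_y(o)&=\tau^2\bigl(\tau(1+\theta_1)-1\bigr)=0,\\
F_x(o)&=\tau\bigl(\zeta\tau^2+(\zeta^4+\zeta^3-\zeta^2-2\zeta-1)\tau+\zeta^2-\zeta^3-\zeta^4\bigr)=0,
\end{align*}
and $F_z(o)=0$ by symmetry. On the plane $z=\zeta\tau$, in the coordinates $\alpha=\zeta^2(1+\theta_3)(x-\zeta^{-1}\tau)$ and $\beta=\tau(y-\tau)$, the quadratic part of $F$ is
\[(1+\theta_2)^{-1}\alpha^2+\alpha\beta-\beta^2.\]
Its discriminant $(5+\theta_2)/(1+\theta_2)$ is nonzero, so this section has an ordinary node.
\end{proof}

\begin{proposition}\label{prop:K3}
The surface $X$ is a K3 surface and $l$ is an automorphism of $X$.
\end{proposition}
\begin{proof}
We use general facts on surfaces and their singularities, for which see \cite{badescu}. A quartic with rational double points resolves to a K3 surface, and a birational self-map of a K3 surface is an automorphism. So it suffices to show that every singularity of $Q$ is rational.

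Suppose not. On $X$ we have $\divi(\omega)=-Z$, where $Z>0$ is supported over the non-rational points. Hence $X$ is birationally ruled. The pullback of the plane $t=0$ has rational components and positive square, so $X$ does not map onto a curve of positive genus. Thus $X$ is rational. For the resolution $\pi\colon X\to Q$, the sheaf $R^1\pi_*\cO_X$ then has length $\chi(\cO_Q)-\chi(\cO_X)=1$. So there is exactly one non-rational point $o'$, and it is affine by Lemma \ref{lem:planes}.

Every divisorial valuation of $k(Q)$ along which $\omega$ has a pole is centered at $o'$, and $l$ permutes these valuations by \eqref{eq:omega}. Fix one of them. All the functions $(l^n)^*y$ are regular there, with the same residue $y(o')=:\mu$. So $x_n$ and $u_n$ have residues $\zeta^n\mu$ and $\zeta^n\nu$, where $\nu=1-\theta_1\mu$. Now \eqref{eq:rec} and $\Phi_0=0$ give
\[\mu^2=\tau\nu,\qquad\mu\nu=\nu^2.\]
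If $\nu=0$, then $\mu=0$ and hence $\nu=1$. Therefore $\nu\neq0$ and $\mu=\nu=\tau$. Thus $o'=o$, which contradicts Lemma \ref{lem:fixed}.
\end{proof}

\section{Finding Lehmer's polynomial}\label{sect:entropy}
In this section we follow the lines of the two plane sections under $l$. We identify a curve on $Q$ with its strict transform on $X$, and write $E_x,E_z,E_u$ for the exceptional curves over $p_x,p_z,p_u$. Put
\[C_0=\{t=x+y+z=0\},\quad R_0=\{t=y=0\},\quad C_n=l^n(C_0),\quad R_n=l^n(R_0).\]
Since $l$ is an automorphism of $X$, a curve which \eqref{eq:l} contracts to a point of $Q$ is mapped onto an exceptional curve over that point.

\begin{lemma}\label{lem:orbits}
We have
\begin{align*}
C_{1}&=\{t=z=0\},&C_{-1}&=\{t=x=0\},\\
C_{2}&=E_x,&C_{-2}&=E_z,\\
C_{4}&=\{u=y-\zeta t=0\},&C_{-4}&=\{u=y-\zeta^{-1}t=0\},\\
C_{5}&=\{u=z=0\},&C_{-5}&=\{u=x=0\}.
\end{align*}
Further, $R_{n+4}=R_n$ and $R_2=E_u$, and $R_1,R_3$ are the two exceptional curves over $p_y$.
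\end{lemma}
\begin{proof}
For $x\neq0$ and $(y,z)\neq(0,0)$ we have $l(x:y:z:0)=(y:z:0:0)$. This gives $C_1$ and $C_2$, and shows that $R_1$ lies over $p_y$. Symmetry gives $C_{-1}$ and $C_{-2}$, and shows that $R_{-1}$ lies over $p_y$. In affine coordinates,
\begin{align*}
l(0,s,1)&=(\zeta^{-1}s,\;\zeta^{-1},\;1-\zeta^{-1}s),\\
l(s,\zeta^{-1},1-s)&=\Bigl(\zeta^{-2},\;\zeta^{-1}(1-s),\;\frac{1-\zeta^{-2}}{1-\zeta^2s}\Bigr).
\end{align*}
So $l$ maps the line $u=x=0$ to the line $u=y-\zeta^{-1}t=0$, and that line to a smooth conic in the plane $x=\zeta^{-2}t$. On the conic the denominator in \eqref{eq:l} vanishes. The numerator does not, since its zeros in this plane form a line. Hence the conic is mapped to $E_z=C_{-2}$. This identifies $C_{-4}$ and $C_{-5}$, and by symmetry $C_4$ and $C_5$.

Along $R_0$ the functions $x_{-1},x_1,u_0$ have simple poles and $x_0$ is regular. Then $x_2$ is regular by \eqref{eq:l}. So are, in turn,
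\[u_1=\zeta-x_0-x_2,\qquad u_2=x_1u_1/u_0,\qquad x_1+x_3=\zeta^2-u_2.\]
Therefore $l^2=\zeta^{-2}(x_1,x_2,x_3)$ sends $R_0$ to $p_u$, that is, $R_2=E_u$. By symmetry $R_{-2}=E_u$ as well, so $R_{n+4}=R_n$. Finally $R_1\neq R_3$ because $R_0\neq R_2$.
\end{proof}

\begin{proposition}\label{prop:entropy}
In $\NS(X)$ we have $S_{10}(l^*)\,C_{n+5}=R_n$ for all $n$. The dynamical degree of $l$ is $\lambda_{10}$.
\end{proposition}
\begin{proof}
The plane $t=0$ contains all four points of Lemma \ref{lem:planes}, and the plane $u=0$ contains $p_y$ and $p_u$. Both sections are nodal. By Lemma \ref{lem:orbits} their pullbacks to $X$ are
\begin{align*}
t=0&:\quad C_{-2}+C_{-1}+C_0+C_1+C_2+R_0+R_1+R_2+R_3,\\
u=0&:\quad C_{-5}+C_{-4}+C_4+C_5+R_1+R_2+R_3.
\end{align*}
They are linearly equivalent, so
\[C_{-5}+C_{-4}-C_{-2}-C_{-1}-C_0-C_1-C_2+C_4+C_5\sim R_0.\]
As $l^*C_n=C_{n-1}$, the left side is $S_{10}(l^*)\,C_5$. Applying $l^n$ gives the first assertion.

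Since $R_0=R_{-4}$, the class $C_5-C_1$ is killed by $S_{10}(l^*)$. It is nonzero, being a difference of two distinct $(-2)$-curves. As $S_{10}$ is irreducible, $\lambda_{10}$ is an eigenvalue of $l^*$. An isometry of a lattice of signature $(1,n)$ has at most one eigenvalue of modulus greater than $1$. So $\lambda(l)=\lambda_{10}$ by the Hodge index theorem.
\end{proof}

This completes the proof of Theorem \ref{thm:main}(a).

\section{Identifying the surface}\label{sect:identify}
In this section we work over $\CC$ and prove Theorem \ref{thm:main}(b). See \cite{huybrechts} for the lattice theory of K3 surfaces and \cite{shioda} for Mordell--Weil lattices.

\subsection{An ideal that determines the surface}
The ring $\cO=\ZZ[\zeta]$ is a principal ideal domain. Put
\[\fp=(1-\zeta),\qquad\fq=(2+3\theta_2).\]
Then $7\cO=\fp^6$, and the different of $\cO$ is $\fp^5$. The numbers $2+3\theta_2$ and $5+\theta_2$ have norms $-13$ and $91$ from $\QQ(\theta_1)$ to $\QQ$, and $3(5+\theta_2)=13+(2+3\theta_2)$. As $13$ has order $2$ modulo $7$, the ideal $\fq$ is prime of norm $13^2$. We record that
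\begin{equation}\label{eq:ideals}
(5+\theta_2)\cO=\fp^2\fq,\qquad S_{10}(-\zeta)=\zeta^5(2+3\theta_2).
\end{equation}
For a real $\alpha\in\QQ(\zeta)^\times$ let $L(\alpha)$ be $\cO$ with the form $\Tr_{\QQ(\zeta)/\QQ}(\alpha\xi\bar\eta)$. Its dual is $\alpha^{-1}\fp^{-5}$. So if $L(\alpha)$ is integral, its discriminant group is $\cO/\alpha\fp^5$.

Let $Y$ be a projective K3 surface with an automorphism $g$ that multiplies the $2$-form by $\pm\zeta$. A Hodge endomorphism of the transcendental lattice $T(Y)$ is determined by its effect on the $2$-form. Hence $T(Y)$ is a free $\cO$-module, with $\zeta$ acting as $\pm g^*$, and its rank over $\ZZ$ is divisible by $6$. If this rank is $6$, we denote by $\kappa(Y)\subseteq\cO$ the annihilator of $T(Y)^\vee/T(Y)$.

The next lemma is a case of a result of Brandhorst \cite{brandhorst}; compare also \cite{oz}.

\begin{lemma}\label{lem:unique}
The ideal $\kappa(Y)$ is divisible by $\fp$ and determines $Y$ up to isomorphism.
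\end{lemma}
\begin{proof}
Since $\zeta$ acts as an isometry, $T(Y)\cong L(\alpha)$ for some real $\alpha$, and $\kappa(Y)=\alpha\fp^5$. A real number has even valuation at $\fp$, which gives the first claim.

The $2$-form spans the eigenline of $\zeta$ with eigenvalue $\zeta$, and $T(Y)$ has signature $(2,4)$. So $\alpha$ is positive and its other two conjugates are negative. Thus $\kappa(Y)$ determines $\alpha$ up to a totally positive unit of $\ZZ[\theta_1]$. There are eight classes of units modulo squares, and the products of $-\theta_1,-\theta_2,-\theta_3$ realize all eight systems of signs. Hence a totally positive unit is a square, and $\kappa(Y)$ determines $T(Y)$ up to Hodge isometry.

A primitive embedding of an even lattice of signature $(2,4)$ into the K3 lattice is unique up to isometry \cite[Thm.~1.14.4]{nikulin}. So $H^2(Y,\ZZ)$ is determined up to Hodge isometry, and the Torelli theorem determines $Y$.
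\end{proof}

\subsection{The ideal of the quartic}
The first step below is the observation, basic to the gluing method of \cite{mcmullen:minimum}, that a polynomial in $l^*$ which kills $\NS(X)$ also kills $T(X)^\vee/T(X)$.

\begin{proposition}\label{prop:kappaX}
The lattice $T(X)$ has rank $6$, and $\kappa(X)=\fp\fq$.
\end{proposition}
\begin{proof}
Write $g=l^*$, $H=H^2(X,\ZZ)$ and $T=T(X)$. By \eqref{eq:omega}, $g$ acts on $T$ as $-\zeta$. On $Q$ the line $R_0$ meets $C_1,C_0,C_{-1}$ at the $A_1$ points $p_x,p_u,p_z$. So on $X$ it is disjoint from these three curves and meets $C_2=E_x$ once. By periodicity,
\begin{equation}\label{eq:dual}
C_{i+2}.R_j=\delta_{ij}\qquad(0\leq i,j\leq3).
\end{equation}
Hence the $\QQ$-span $B$ of the $R_j$ has dimension $4$. Let $M$ be the $\QQ$-span of the $C_n$. By Proposition \ref{prop:entropy} and its proof, $M$ contains $B$, and $M/B$ is a nonzero cyclic $\QQ[g]$-module killed by $S_{10}(g)$. So $\dim M=14$. As $M$ contains the class of a plane, it has signature $(1,13)$.

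Let $D$ be the sum of the exceptional curves over $o$. By Lemma \ref{lem:fixed} we have $gD=D$ and $D^2<0$. The number $D.C_n$ does not depend on $n$, and $S_{10}(1)\,D.C_n=D.R_0=0$, so $D$ is orthogonal to $M$. Thus $T$ has rank at most $7$, and therefore $6$. We obtain an orthogonal decomposition
\[H_\QQ=M\oplus N\oplus T_\QQ,\]
where $N$ has dimension $2$ and contains $D$. In particular $g^2=1$ on $N$.

Now $S_{10}(g)(g^4-1)$ kills $\NS(X)$, hence also $T^\vee/T\cong\NS(X)^\vee/\NS(X)$. By \eqref{eq:ideals}, $\kappa(X)$ divides $\fp\fq$. In view of Lemma \ref{lem:unique} it remains to exclude $\kappa(X)=\fp$.

Suppose that $\kappa(X)=\fp$, and let $\xi=\xi_M+\xi_N+\xi_T\in H$. Since $\xi_T\in T^\vee$ and $\zeta^2-1\in\fp$, we get
\[(g^2-1)\xi_M=(g^2-1)\xi-(g^2-1)\xi_T\in H.\]
The class $S_{10}(g)\xi_M$ lies in $B$. By \eqref{eq:dual} its coordinates are the integers $C_{j+2}.S_{10}(g)\xi$, so it lies in $H$ too. But $S_{10}(x)\equiv-x$ modulo $x^2-1$, and therefore $\xi_M\in H$. Thus $M\cap H$ is an orthogonal summand of $H$. It is then an even unimodular lattice of signature $(1,13)$, which is impossible because $8\nmid12$.
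\end{proof}

\subsection{The ideal of the elliptic surface}
Let $w,\zeta,a,b,c$ be as in Theorem \ref{thm:main}(b). By Remark \ref{rmk:field} we have $b\neq0$. Also $4a^3+27c^2\neq0$, because $a=384.5\ldots>0$ at the real conjugate $w=0.611406\ldots$. So the affine surface $y^2=x^3+ax+bt^7+c$ is smooth, and $S_1$ is an elliptic K3 surface whose only reducible fiber, at $t=\infty$, has type $\mathrm{II}^*$. Consequently its group of sections is torsion free, and
\[\NS(S_1)=U\oplus E_8(-1)\oplus\mwl(S_1)(-1),\]
where $\mwl$ denotes the Mordell--Weil lattice. The automorphism $\sigma(x,y,t)=(x,y,\zeta t)$ multiplies the $2$-form $dx\wedge dt/y$ by $\zeta$.

We need one section. It is the one found in \cite[Sect.~4]{be}, rewritten by completing the square, as one does when looking for small values of $x^3-y^2$ (cf.~\cite{elkies}). Write $[c_0,\dots,c_5]$ for $\sum c_iw^i$, and put
\begin{align*}
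q&=[1,-1,2,0,1,-1]\,t^2+[4,-1,4,-4,4,-2]\,t+\tfrac12[11,-1,19,-10,10,-6],\\
r&=[6,-4,8,-5,-1,1]\,t+\tfrac1{12}[-5,146,-75,154,35,-44],\\
e&=\tfrac72[0,-1,2,-1,1,1]\,t+\tfrac32[60,-113,165,-184,118,-75].
\end{align*}

\begin{lemma}\label{lem:section}
The polynomials $x(t)=q^2+2r$ and $y(t)=q^3+3qr+e$ define a section of $S_1$.
\end{lemma}
\begin{proof}
With $s=q^2+3r$ and $7v=2eq-3r^2-a$, we have the formal identity
\[y^2-x^3-ax=7sv+e^2+r^3+ar.\]
Multiplication modulo the sextic gives the following coefficients.
\[\begin{array}{c|l|l}
&\multicolumn{1}{c|}{s}&\multicolumn{1}{c}{v}\\ \hline
t^4&[1,1,0,0,-2,1]&0\\
t^3&[6,-2,14,-2,12,-10]&[0,-1,3,-3,3,-1]\\
t^2&[39,-25,53,-41,42,-22]&[-2,0,6,-10,10,-6]\\
t&[74,-25,97,-46,25,-21]&[1,-2,27,-38,37,-25]\\
1&[46,27,47,21,44,-37]&[-125,172,-120,203,-16,131]
\end{array}\]
Multiplying once more, we get $7sv=bt^7+7f$ and $e^2+r^3+ar=c-7f$ with the same cubic
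\begin{align*}
f={}&[16,-85,88,-108,38,7]\,t^3+[-178,462,-834,798,-578,130]\,t^2\\
&+[-2003,2971,-3290,4345,-1440,2227]\,t\\
&+[-18598,23797,-17129,35675,-6108,27276].\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:kappaS}
The lattice $T(S_1)$ has rank $6$, and $\kappa(S_1)=\fp\fq$.
\end{proposition}
\begin{proof}
For $j\in\ZZ/7\ZZ$ let $P_j=(x(\zeta^jt),y(\zeta^jt))$, so that $\sigma^*P_j=P_{j+1}$. As $x$ and $y$ have degrees $4$ and $6$, these sections miss the zero section, and no two of them meet over $t=\infty$. Shioda's formula for the height pairing gives $\langle P_j,P_j\rangle=4$ and $\langle P_i,P_j\rangle=2-P_i.P_j$ for $i\neq j$. For $j=1,2,3$ put
\[n_j=P_0.P_{2j}=P_{-j}.P_j=\deg\gcd\bigl(x(\zeta^jt)-x(\zeta^{-j}t),\;y(\zeta^jt)-y(\zeta^{-j}t)\bigr).\]
The sum $\sum P_j$ in the Mordell--Weil group is defined over $\CC(t^7)$. It is thus a section of a rational elliptic surface with a fiber of type $\mathrm{II}^*$, and so it is zero. Pairing it with $P_0$ gives $n_1+n_2+n_3=8$.

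To bound $n_j$, divide the two differences by $(\zeta^j-\zeta^{-j})t$. This lowers each exponent by one and multiplies the coefficients of $t,\dots,t^6$ in $x$ and $y$ by
\[1,\quad\theta_j,\quad\theta_j^2-1,\quad1-\theta_j^2,\quad-\theta_j,\quad-1.\]
Now apply the homomorphism $\ZZ[w,\frac16]\to\FF_{13}$ with $w\mapsto-1$. It sends $(\theta_1,\theta_2,\theta_3)$ to $(7,8,10)$ and $(q,r,e)$ to $(6t^2+6t+9,\;8t+2,\;t)$. Hence
\[x\mapsto10t^4+7t^3+t^2+7t+7,\qquad y\mapsto8t^6+11t^5+8t^4+3t^3+10t^2+8t+3,\]
and the two quotients and their greatest common divisor become
{\small\[\begin{array}{c|l|l|l}
j=1&t^3+11t^2+7t+7&5t^5+t^4+6t^3+t^2+5t+8&t-1\\
j=2&7t^3+12t^2+8t+7&5t^5+3t^4+3t^3+7t^2+2t+8&t^2+3t+5\\
j=3&11t^3+4t^2+10t+7&5t^5+7t^4+t^3+11t^2+9t+8&t^2+4t+6.
\end{array}\]}%
The leading coefficients survive, and the rank of a Sylvester matrix cannot grow under reduction. So $n_1\leq2$ and $n_2,n_3\leq3$. Since the sum is $8$, all three bounds are attained.

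Thus $\langle P_0,P_j\rangle=4,-1,0,-1$ for $j=0,\pm1,\pm2,\pm3$. These seven numbers have sum $0$, and
\[\sum_j\langle P_0,P_j\rangle\,\zeta^j=4-\theta_1-\theta_3=5+\theta_2.\]
By Fourier inversion, $P_j\mapsto\zeta^j$ identifies the lattice $\Lambda$ spanned by the $P_j$ with $L\bigl((5+\theta_2)/7\bigr)$. So $\NS(S_1)$ has rank at least $16$, and $T(S_1)$ and $\mwl(S_1)$ both have rank $6$. By \eqref{eq:ideals} we have $\Lambda^\vee/\Lambda\cong\cO/\fp\fq$. The submodule $\mwl(S_1)/\Lambda$ has order $1$, $7$, $13^2$ or $7\cdot13^2$, and the square of its order divides $7\cdot13^2$. Hence $\mwl(S_1)=\Lambda$. Since $U\oplus E_8(-1)$ is unimodular, the discriminant groups of $T(S_1)$ and $\Lambda$ are isomorphic as $\cO$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Propositions \ref{prop:kappaX} and \ref{prop:kappaS} give $\kappa(X)=\kappa(S_1)$. By Lemma \ref{lem:unique}, $X\cong S_1$.
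\end{proof}

\begin{thebibliography}{RGWM17}

\bibitem[B\u{a}d01]{badescu}
L. B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[BE23]{be}
S. Brandhorst and N.D. Elkies, \emph{Equations for a K3 Lehmer map}, J. Algebraic Geom. \textbf{32} (2023); arXiv:2103.15101.

\bibitem[BK14]{bk}
E. Bedford and K. Kim, \emph{Dynamics of (pseudo) automorphisms of 3-space: periodicity versus positive entropy}, Publ. Mat. \textbf{58} (2014); arXiv:1101.1614.

\bibitem[Bra19]{brandhorst}
S. Brandhorst, \emph{The classification of purely non-symplectic automorphisms of high order on K3 surfaces}, J. Algebra \textbf{533} (2019); arXiv:1604.08875.

\bibitem[Elk00]{elkies}
N.D. Elkies, \emph{Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction}, in: Algorithmic number theory (ANTS-IV), Lecture Notes in Comput. Sci. \textbf{1838}, Springer, 2000.

\bibitem[Gro03]{gromov}
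M. Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. \textbf{49} (2003), 217--235.

\bibitem[Hal17]{halburd}
R.G. Halburd, \emph{Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A \textbf{473} (2017), 20160831.

\bibitem[Huy16]{huybrechts}
D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Stud. Adv. Math. \textbf{158}, Cambridge University Press, 2016.

\bibitem[McM07]{mcmullen:rational}
C.T. McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES \textbf{105} (2007), 49--89.

\bibitem[McM16]{mcmullen:minimum}
C.T. McMullen, \emph{Automorphisms of projective K3 surfaces with minimum entropy}, Invent. Math. \textbf{203} (2016), 179--215.

\bibitem[MM26]{mm}
G. Martin and G. Mezzedimi, \emph{Minimal dynamical degrees on projective hyper-K\"ahler manifolds}, arXiv:2612.27159.

\bibitem[Nik80]{nikulin}
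V.V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[OZ00]{oz}
K. Oguiso and D.-Q. Zhang, \emph{On Vorontsov's theorem on K3 surfaces with non-symplectic group actions}, Proc. Amer. Math. Soc. \textbf{128} (2000); arXiv:math/9906006.

\bibitem[RGWM17]{rgwm}
A. Ramani, B. Grammaticos, R. Willox and T. Mase, \emph{Calculating algebraic entropies: an express method}, J. Phys. A \textbf{50} (2017); arXiv:1611.05111.

\bibitem[Shi90]{shioda}
T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[Yom87]{yomdin}
Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.

\end{thebibliography}
\end{document}
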